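\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\trans}{\mathcal{T}_{n}}
\newcommand{\sym}{\mathcal{S}_{n}}
\newcommand{\alt}{\mathcal{A}_{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\agaml}{\mathrm{A\Gamma L}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P\Gamma L}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Groups with few orbits on partitions]{Permutation Groups with Few Orbits
on Partitions, and Generators of Normal Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

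\begin{abstract}
Let $\lambda$ be a partition of $n$ with largest part $\lambda_1$ and with $m_1$
parts equal to $1$. Its \emph{depth} is
$d=\min\{n-\lambda_1,n-m_1,\lfloor n/2\rfloor\}$. Andr\'e, Ara\'ujo and Cameron
classified the groups $G\le\sym$ with one orbit on the set partitions of type
$\lambda$.

Our first aim is to replace one orbit by at most $d/2$ orbits. For $n\ge26$ we
determine all the groups with this property (Theorem~\ref{main}). When $d\ge6$,
each of them contains the alternating group on more than $n-d$ of the points.
Neither of the bounds $d/2$ and $26$ can be improved in this statement.

Our second aim concerns semigroups. For every $G\le\sym$ and every
$\sym$-normal semigroup $S$ of singular maps, we find the least number of maps
that generate $S$ with the help of $G$ (Theorem~\ref{rank}). When $S$ comes from
a single kernel type, of depth $d\ge4$, and $n\ge26$, we list the groups for
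which $d/2$ maps are enough (Theorem~\ref{semi}). We end with some open problems.
\end{abstract}

\maketitle

{\em Key words and phrases:} Permutation groups, primitive groups, orbits on
partitions, transformation semigroups, relative rank\\
{\em 2020 Mathematics Subject Classification:} 20B15, 20B20, 20B35, 20M20, 05E18.

\section{Introduction}

Our general references are \cite{cam,dixon} for permutation groups and
\cite{howie} for semigroups. Let $G\le\sym$ act on $\Omega=\{1,\ldots,n\}$. We
write $f_k(G)$ for the number of its orbits on $k$-subsets and, for a partition
$\lambda$ of $n$, we write $f_\lambda(G)$ for the number of its orbits on
unordered partitions of $\Omega$ of type $\lambda$. Thus $G$ is
\emph{$k$-homogeneous} if $f_k(G)=1$, and \emph{$\lambda$-homogeneous} if
$f_\lambda(G)=1$.

Livingstone and Wagner \cite{lw} and Kantor \cite{kantor} related homogeneity to
multiple transitivity, and Martin and Sagan \cite{ms} introduced transitivity on
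ordered partitions. The $\lambda$-homogeneous groups were then classified by
Andr\'e, Ara\'ujo and Cameron \cite[Theorems 1.1 and 1.2]{aac}, and independently
by Dobson and Malni\v c \cite{dm}. Later, Ara\'ujo, Bentz and Cameron \cite{abc}
computed or estimated the number of orbits of a $k$-homogeneous group on
partitions with $n-k$ parts.

The question behind this paper is how many orbits can be allowed before the
conclusion of the classification breaks down. The answer depends on the distance
from $\lambda$ to the trivial types $(n)$ and $(1^n)$. Let $\lambda_1$ be the
largest part of $\lambda$, and $m_i$ the number of parts equal to $i$. The
\emph{depth} of $\lambda$ is
\[
d(\lambda)=\min\{n-\lambda_1,\ n-m_1,\ \lfloor n/2\rfloor\}.
\]

Two more definitions are needed. For $2\le d<n/2$, the types $(n-d,d)$,
$(n-d,1^d)$ and $(d,1^{n-d})$ are called \emph{elementary}; a partition of such a
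type carries the same information as a $d$-set. A \emph{$\lambda$-trace} on a set
$\Gamma\subseteq\Omega$ is a partition of $\Gamma$ in which each part $B$ is
labelled by an integer at least $|B|$, the label $i$ being used at most $m_i$
times.

\begin{thm}\label{main}
Let $n\ge26$, let $\lambda$ be a partition of $n$ of depth $d\ge2$, and let
$G\le\sym$. Then $f_\lambda(G)\le d/2$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ contains $\Alt(\Delta)$, where $\Delta$ is an orbit whose complement
$\Gamma$ has fewer than $d$ points, and $G$ has at most $d/2$ orbits on the
$\lambda$-traces on $\Gamma$;
\item $d\le3$, $G$ is $d$-homogeneous and, if $\lambda=(n-3,2,1)$, the stabiliser
of a $3$-set is transitive on it;
\item $n=2^e$, $G=\agl(e,2)$, and either $d=4$, or $d=5$ and $\lambda$ is
elementary;
\item $n=33$, $G=\pgaml(2,32)$, $d=4$, and $\lambda$ is elementary or $(29,3,1)$;
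\item $n=34$, $G$ is $\pgaml(2,32)$ with one fixed point, $d=4$, and $\lambda$ is
elementary.
\end{enumerate}
In case \textup{(1)}, $f_\lambda(G)$ is the number of orbits on $\lambda$-traces.
It is $1$ in cases \textup{(2)} and \textup{(4)}, and $2$ in cases \textup{(3)}
and \textup{(5)}.
\end{thm}

So, if no part exceeds $n/2$ and there are at most $n/2$ singletons, the theorem
describes the groups with up to $\lfloor n/4\rfloor$ orbits. The case of two
orbits is written out in Corollary~\ref{two}.

Both bounds are sharp. For even $n$ and $d<n/2$, the imprimitive group
$\mathcal S_{n/2}\wr\mathcal S_2$ has $\lfloor d/2\rfloor+1$ orbits on partitions
of type $(n-d,d)$. For $n=25$, the group $M_{24}$ with one fixed point has three
orbits on partitions of type $(19,6)$. We do not list the groups of degree at
most $25$ (for one orbit, see \cite{aac,dm}), but our next result holds in every
degree. Unlike Theorem~\ref{main}, it does not depend on the Classification of
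Finite Simple Groups.

\begin{thm}\label{orbit}
Let $\lambda$ be a partition of $n$ of depth $d$, and let $G\le\sym$ satisfy
$f_\lambda(G)\le d/2$. Then $G$ has an orbit of length greater than $n-d$, and
acts primitively on it.
\end{thm}

The proof in \cite{aac} rests on the fact that the number of partitions divides
$|G|$, and this is lost as soon as there are two orbits. The following theorem
takes its place. We call a primitive group \emph{proper} if it does not contain
the alternating group.

\begin{thm}\label{sets}
Let $G$ be a proper primitive group of degree $n\ge25$. Then
\begin{enumerate}
\item $f_k(G)>k/2$ whenever $6\le k\le n/2$;
\item $f_4(G)\ge3$, unless $G$ is $\agl(e,2)$ with $n=2^e$, or $\pgaml(2,32)$
with $n=33$;
\item $f_{\lfloor n/2\rfloor-1}(G)>n/2$, unless $G=\agl(5,2)$.
\end{enumerate}
\end{thm}

Related work on subsets concerns the case $f_k=f_{k+1}$ (Bundy and Hart
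\cite{bh}) and the total number of orbits on the power set \cite{bp,betz,yang}.
The threshold $k/2$ also occurs in a theorem of Axenovich and Balogh \cite{ab}:
if the number of edges in the induced $k$-vertex subgraphs of a sufficiently
large graph takes at most $\ell$ values, where $2\ell\le k\le n-2\ell$, then the
graph has a clique or coclique on $n-\ell+1$ vertices. Here we need every
$k\le n/2$, with an explicit bound on $n$, and we use a different argument, based
on Pfaffians modulo $2$.

We turn to semigroups. A subsemigroup of the full transformation monoid $\trans$
is \emph{$\sym$-normal} if it is closed under conjugation by $\sym$. The basic
example is $S_\lambda=\langle a,\sym\rangle\setminus\sym$, where $a$ is a
singular map of kernel type $\lambda$. Given an $\sym$-normal semigroup
$S\subseteq\trans\setminus\sym$ and a group $G\le\sym$, let $\rank(S:G)$ be the
least size of a set $A$ of singular maps with $\langle A,G\rangle\setminus G=S$.

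In the language of \cite{aac}, $(a,G)$ is an \emph{$\sym$-pair} if
$\langle a,G\rangle\setminus G=S_\lambda$. By \cite[Theorem 5.3]{aac} this happens
exactly when $f_\lambda(G)=f_r(G)=1$, where $r$ is the rank of $a$, and these
pairs are the subject of \cite[Theorem 1.7]{aac}. At the other extreme, when $G$
is trivial, the rank was found by Howie and McFadden \cite{hm} for the ideals of
$\trans$, and by Levi and Seif \cite{ls} for the semigroups $S_\lambda$. Ideals
together with homogeneous groups are treated in \cite{abc}. One formula covers
all these situations. Call the kernel type $\lambda$ of an element of $S$
\emph{finest} if no kernel of an element of $S$ properly refines a partition of
type $\lambda$.

\begin{thm}\label{rank}
Let $G\le\sym$, and let $S\subseteq\trans\setminus\sym$ be an $\sym$-normal
semigroup whose elements have largest rank $r$. Let $\Lambda_1$ be the set of
finest types of $S$ with $r$ parts, and $\Lambda_2$ the set of its other finest
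types. Then
\[
\rank(S:G)=\max\Bigl\{f_r(G),\sum_{\lambda\in\Lambda_1}f_\lambda(G)\Bigr\}
+\sum_{\lambda\in\Lambda_2}f_\lambda(G).
\]
In particular, $\rank(S_\lambda:G)=\max\{f_r(G),f_\lambda(G)\}$ if $\lambda$ has
$r$ parts.
\end{thm}

With Theorem~\ref{main}, this extends the classification of the $\sym$-pairs from
one map to $d/2$ maps.

\begin{thm}\label{semi}
Let $n\ge26$, let $\lambda$ have $r$ parts and depth $d\ge4$, and let $G\le\sym$.
Then $\rank(S_\lambda:G)\le d/2$ if and only if $(G,\lambda)$ is as in one of the
following cases of Theorem~\ref{main}:
\begin{itemize}
\item case \textup{(1)}, where in addition $G$ has at most $d/2$ orbits on the
subsets of $\Gamma$ of size at most $\min\{r,n-r\}$;
\item case \textup{(3)}, with $\lambda\ne(n-5,1^5)$;
\item case \textup{(4)} or \textup{(5)}, with $\lambda\ne(n-4,1^4)$.
\end{itemize}
\end{thm}

The paper is arranged as follows. Section~\ref{known} collects the results on
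groups and graphs that we quote. Section~\ref{prelim} contains some character
theory, which compares partitions with subsets, and two ways of finding orbits on
subsets. Theorem~\ref{sets} is proved in Section~\ref{prim}, Theorems \ref{orbit}
and \ref{main} in Section~\ref{few}, and Theorem~\ref{rank} in
Section~\ref{gens}. Section~\ref{cons} derives Theorem~\ref{semi} and the case of
two orbits, and Section~\ref{prob} lists some problems.

\section{Homogeneity and primitivity}\label{known}

Logarithms are to base $2$. We put $L=\lfloor\log n\rfloor$ and
$(n)_t=n(n-1)\cdots(n-t+1)$, and we omit $G$ from the notation when it is clear.

We have $f_k=f_{n-k}$, and we set $f_k=0$ for $k<0$. For $0\le k\le n/2$ let
\[
h_k=f_k-f_{k-1}.
\]
Livingstone and Wagner \cite{lw} proved that $h_k\ge0$. The following facts about
a proper primitive group $G$ of degree $n$ will be used; all but the first rely
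on the Classification of Finite Simple Groups.

\begin{itemize}
\item[(F1)] No prime $p$ with $n/2<p\le n-3$ divides $|G|$ (Jordan; see
\cite[Theorem 13.9]{wie}).

\item[(F2)] $f_k(G)\ge2$ for $6\le k\le n-6$ (see \cite{lw,cam}).

\item[(F3)] If $n\ge25$, then either $|G|\le(n)_{L+1}$; or
$G\le\mathcal S_M\wr\mathcal S_t$ in product action, with $n=M^t$ and $t\ge2$; or
$G\le\mathcal S_M$ acting on $s$-sets, with $2\le s\le M/2$. In the last two cases
$G$ is not $2$-homogeneous, and $|G|<n^{\sqrt n}$ (Mar\'oti
\cite[Theorem 1.1 and Corollary 1.1]{maroti}).

\item[(F4)] If $25\le n\le27$, then $|G|\le303264$. If $28\le n\le39$, then
$|G|\le1451520$, unless $G$ is $\pgl(5,2)$, of degree $31$ and order $9999360$, or
$\agl(5,2)$ (see \cite[Appendix B]{dixon}; the largest orders are tabulated in
\cite[Table 3]{yang}).

\item[(F5)] If $n\ge25$ and $G$ is $2$-homogeneous, then one of the following
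holds \cite{kantor,cam,dixon}: $G\le\agl(e,p)$ with $p$ prime;
$\psl(e+1,q)\le G\le\pgaml(e+1,q)$; $G$ is a Suzuki, Ree or unitary group,
possibly extended by automorphisms; $G=\Sp(2e,2)$ with $e\ge3$ and
$n=2^{e-1}(2^e\pm1)$; or $G$ is $HS$ or $Co_3$, with $n=176$ or $276$. (The group
$\pgaml(2,8)$ of degree $28$ counts as a Ree group.) For $e\ge5$, the only
$3$-homogeneous proper subgroup of $\agl(e,2)$ is $\agaml(1,32)$, of order $4960$.
\end{itemize}

We also need four facts about induced subgraphs. A \emph{paw} is a triangle with
a pendant edge, and $P_4$ is the path on four vertices.

\begin{itemize}
\item[(G1)] A graph on at least $18$ vertices has a clique or coclique of size $4$.
\item[(G2)] If a graph with more than one vertex and its complement are both
connected, then it has an induced $P_4$ \cite{seinsche}.
\item[(G3)] A connected graph with no induced paw is triangle-free or complete
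multipartite \cite{olariu}.
\item[(G4)] If a graph has no induced $C_4$ or $2K_2$, then its vertices can be
divided into a clique, a coclique, and possibly an induced pentagon that is joined
to all of the clique and none of the coclique \cite{bhpt}. Comparing valencies, a
regular graph of this kind is complete, null, or a pentagon.
\end{itemize}

\section{Preliminaries}\label{prelim}

We first compare orbits on partitions with orbits on subsets. The method extends
the character argument used for $2$-sets in \cite[Section 4.2]{aac}.

Let $\chi_k$ be the irreducible character of $\sym$ labelled by $(n-k,k)$. The
permutation character on $k$-sets is $\chi_0+\cdots+\chi_k$, so
$h_k(G)=\langle\chi_k|_G,1_G\rangle$. Let $H_\lambda$ be the stabiliser in $\sym$
of a partition of type $\lambda$, and put $c_k(\lambda)=h_k(H_\lambda)$. By
Frobenius reciprocity, $c_k(\lambda)$ is the multiplicity of $\chi_k$ in the
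permutation character on partitions of type $\lambda$. Therefore
\begin{equation}\label{char}
f_\lambda(G)\ge\sum_{k\le n/2}c_k(\lambda)h_k(G).
\end{equation}
For even $n$, the character on partitions into two equal parts is the sum of the
$\chi_k$ with $k$ even, and so
\begin{equation}\label{halves}
\sum_{k\text{ even}}h_k(G)=f_{(n/2,n/2)}(G)\ge\tfrac12f_{n/2}(G).
\end{equation}

Let $V_a$ be the irreducible $\mathrm{SL}(2,\mathbb C)$-module of dimension $a+1$.
The $H_\lambda$-orbit of a set is specified by giving, for each $i$, the multiset
of sizes of its intersections with the parts of size $i$. These data index the
monomial basis of $\bigotimes_iS^{m_i}V_i$, where $S^m$ denotes a symmetric
power. Hence $f_k(H_\lambda)$ is the multiplicity of the weight $n-2k$ in this
module, and $c_k(\lambda)$ is the multiplicity of $V_{n-2k}$.

A type is \emph{uniform} if all its parts are equal. For the type with $b$ parts
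of size $a$, let $J(a,b)$ be the set of $k\le ab/2$ with $c_k>0$. Pak and Panova
\cite{pp} determined this set for large $a$ and $b$ by an additive argument; we
use the same idea.

\begin{lem}\label{uniform}
Let $a,b\ge2$. If $ab$ is even, then $J(a,b)$ contains every even $k$ with
$0\le k\le ab/2$. If $ab$ is odd, then it contains $0$ and every $k$ with
$2\le k\le(ab-3)/2$.
\end{lem}

\begin{proof}
Here $f_k(H_\lambda)$ counts the partitions of $k$ inside an $a\times b$
rectangle, so $J(a,b)=J(b,a)$. A product of highest weight vectors in the
symmetric algebra of $V_a$ is non-zero, so $J(a,b)+J(a,b')\subseteq J(a,b+b')$.
Counting partitions, $J(a,2)$ consists of the even numbers up to $a$, and the
values of $f_k(H_\lambda)$ for $k\le ab/2$ in four small cases are
\[
\begin{array}{llll}
3\times3:&1,1,2,3,3;&5\times3:&1,1,2,3,4,5,6,6;\\
4\times3:&1,1,2,3,4,4,5;&5\times5:&1,1,2,3,5,7,9,11,14,16,18,19,20.
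\end{array}
\]
Every $b\ge2$ is a sum of twos and threes, so $J(4,b)$ contains all even
$k\le2b$. The lemma thus holds when $a,b\le5$. Its conclusion persists when $4$ is
added to $a$ or to $b$, and so it holds in general.
\end{proof}

\begin{lem}\label{nonuniform}
Let $\lambda$ be non-uniform, of depth $d$. Then $c_k(\lambda)\ge1$ whenever
$k\le d$ and $k<n/2$. If $d=n/2$ and $d$ is even, then $c_d(\lambda)\ge1$ or
$c_3(\lambda)\ge2$.
\end{lem}

\begin{proof}
Choose $a$ with $am_a$ largest, and put $b=m_a$ and $s=n-ab\ge1$. The group
$H_\lambda$ lies in the Young subgroup with orbit lengths $im_i$, so Young's rule
gives $c_k\ge1$ for $k\le\min\{s,n/2\}$. We may therefore assume that $s<d$. Then
$a,b\ge2$ and $ab>n/2$. Our module contains $S^bV_a\otimes V_s$, and the
Clebsch--Gordan formula gives
\[
c_k(\lambda)\ge|\{l\in J(a,b):k-s\le l\le T\}|,\qquad T=\min\{k,ab-k\}.
\]
If $k<n/2$, then $k-s\le T-1$, and one of $T$ and $T-1$ is in $J(a,b)$ by
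Lemma~\ref{uniform}. Now let $d=n/2$ be even. If $ab$ is even, then so is $s$, and
$l=d-s$ shows that $c_d\ge1$. If $ab$ is odd, then $l=2$ and $l=3$ show that
$c_3\ge2$.
\end{proof}

A uniform type other than $(n)$ and $(1^n)$ has depth $\lfloor n/2\rfloor$. So the
two lemmas, with \eqref{char} and \eqref{halves}, give the following.

\begin{cor}\label{compare}
Let $G\le\sym$, and let $\lambda$ have depth $d\ge2$.
\begin{enumerate}
\item If $\lambda$ is non-uniform, then $f_\lambda\ge f_k$ whenever $k\le d$ and
$k<n/2$.
\item If $\lambda$ is uniform and $n$ is odd, then $f_\lambda\ge f_{d-1}-h_1$.
\item If $\lambda$ is uniform and $n$ is even, then
$f_\lambda\ge f_{(d,d)}\ge f_d/2$.
\end{enumerate}
\end{cor}

Next we look for orbits on subsets. Clearly $f_k(G)>k/2$ if
\begin{equation}\tag{$C_k$}
\binom nk>\frac k2\,|G|.
\end{equation}

\begin{lem}\label{count}
Let $G\le\sym$.
\begin{enumerate}
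\item If $(C_k)$ holds for an even $k\ge2$, then $f_l>l/2$ for $k\le l\le n/2$.
\item Suppose that $|G|\le(n)_{L+1}$. Then $(C_{14})$ holds if $40\le n<512$, and
$(C_{2L})$ holds if $n\ge512$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $n\ge2k+4$, then $k(n-k)(n-k-1)>(k+1)(k+2)^2$, so $(C_k)$ implies
$(C_{k+2})$. For odd $l$, use $f_l\ge f_{l-1}\ge(l+1)/2$.

(2) For fixed $L\le8$, the ratio $\binom n{14}/(n)_{L+1}$ increases with $n$. At
$n=40$, $64$, $128$ and $256$ it exceeds $8$, $15$, $30$ and $10$ respectively.

For $L\ge9$, the ratio $\binom n{2L}/(n)_{L+1}$ is a product of $L-1$ factors, each
at least $2^L-2L\ge4(L+2)^2$, divided by $(2L)!$. The inequality of the means,
applied to $3,\ldots,2L$, gives $(2L)!\le2(L+2)^{2L-2}$. So the ratio is at least
$4^{L-1}/2>L$.
\end{proof}

The use of primes not dividing $|G|$ to sharpen the Livingstone--Wagner inequality
is due to Mnukhin and Siemons (see \cite{msi}). We need one simple instance.

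\begin{lem}\label{prime}
Let $G$ be a proper primitive group of degree $n$, and $p$ a prime with
$n/2+1\le p\le n-3$. Then $h_{n+1-p}(G)\ge1$.
\end{lem}

\begin{proof}
Put $k=n+1-p$, so that $k\le n/2<p$. Over $\F_p$, consider the linear map sending
each $k$-set to the sum of its $(k-1)$-subsets. By Wilson \cite{wilson}, its rank
is the sum of $\binom ni-\binom n{i-1}$ over those $i<k$ with $p\nmid k-i$, so it
is onto. By (F1) we can average over $G$, so it is also onto between the spaces of
$G$-fixed vectors, whose dimensions are $f_k$ and $f_{k-1}$. Its kernel contains
the sum of all $k$-sets, because each $(k-1)$-set lies in $p$ of them.
\end{proof}

\section{Orbits of primitive groups on subsets}\label{prim}

This section proves Theorem~\ref{sets}. Throughout, $G$ is a proper primitive
group of degree $n\ge25$. For part (1) it is enough to consider even $k$.

We shall twice use the following remark. If a $G$-invariant integer function on
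$k$-sets changes by at most $1$ when one point is replaced, and takes values $u$
and $v$, then it takes all values in between; so $f_k\ge|u-v|+1$.

\subsection{Groups that are not $2$-homogeneous}

Here $G$ preserves a graph $X$ on $\Omega$ that is neither null nor complete. By
primitivity, $X$ and its complement are regular, connected and not bipartite.

\begin{lem}\label{six}
If $G$ is not $2$-homogeneous, then $f_4\ge6$.
\end{lem}

\begin{proof}
By (G1) we may suppose that $X$ has a coclique of size $4$. If $X$ is a cycle, then
already $f_2\ge12$; so let its valency be at least $3$. We find five more induced
subgraphs on four vertices.

By (G2) there is a $P_4$. By (G3), applied to the complement of $X$, there is the
complement of a paw. By (G4) there is a $C_4$ or a $2K_2$. If $X$ has a triangle,
then it has a paw by (G3), and otherwise it has a star $K_{1,3}$.

Finally, let $I$ be a maximal coclique with $|I|\ge4$. If a vertex outside $I$ has
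two non-neighbours in $I$, then adding one of its neighbours in $I$ gives four
vertices with just one edge. Otherwise take an edge disjoint from $I$, which exists
as $X$ is not bipartite. Its ends have two common neighbours in $I$, and this gives
four vertices with five edges.
\end{proof}

The next lemma is the key step for large degrees.

\begin{lem}\label{pfaff}
Suppose that $G$ is not $2$-homogeneous. Let $t\ge4$ be even, with $n>2t(t+3)$. If
$h_{t+2}=0$, then $n\le2^t$ and $|G|\le2^{t(t+3)/2}$.
\end{lem}

\begin{proof}
Let $B$ be the alternating form on $\F_2^\Omega$ given by the adjacency matrix $A$
of $X$. For $R\subseteq\Omega$, let $E(R)$ be the span of the vectors $x+y$ with
$x,y\in R$. Call a family of disjoint pairs $\{x_i,y_i\}$ \emph{non-singular} if
the Gram matrix of the vectors $x_i+y_i$ under $B$ is non-singular.

\textbf{There is no non-singular family of $t+2$ pairs.}
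Put $j=t+2$. Given a rational-valued function $w$ on $(j-1)$-sets, define
$w^+(Y)=\sum_{y\in Y}w(Y\setminus\{y\})$ for $j$-sets $Y$. The map $w\mapsto w^+$
is injective, since $j\le n/2$. As $h_j=0$, every $G$-invariant function $F$ on
$j$-sets has the form $w^+$. Hence, for any $j$ disjoint pairs,
\[
\sum_Y(-1)^{|Y\cap\{y_1,\ldots,y_j\}|}F(Y)=0,
\]
where $Y$ runs over the $2^j$ transversals of the pairs. Indeed, each value of $w$
that occurs does so twice, with opposite signs.

Take $F(Y)$ to be the number of perfect matchings in the subgraph induced on $Y$.
The sum is then
\[
\sum_{\mathcal M}\prod_{\{a,b\}\in\mathcal M}
\bigl(A_{x_ax_b}-A_{x_ay_b}-A_{y_ax_b}+A_{y_ay_b}\bigr),
\]
where $\mathcal M$ runs over the perfect matchings of $\{1,\ldots,j\}$. Modulo $2$
this is the Pfaffian of the Gram matrix, which is therefore singular.

\textbf{The form has small rank on a large subset.}
Choose a non-singular family of $s\le t$ pairs, with $s$ as large as possible
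(perhaps $s=0$). Then $s$ is even, and no family of $s+2$ pairs is non-singular.
Let $W$ be the span of the $s$ vectors, and $R$ the set of the $n-2s$ unused
points. For $u\in E(R)$ write $u=u_0+u'$, with $u_0\in W$ and $u'\in W^\perp$, and
put $B'(u,v)=B(u',v')$.

Since the family cannot be extended, $B'(x+y,z+w)=0$ for distinct $x,y,z,w\in R$.
So $B'(x+y,x+z)$ does not depend on $z$. It is also symmetric in $x,y,z$, because
$B'$ is alternating, and hence it is a constant. Thus $B'$ is either zero or the
standard inner product on $E(R)$.

Replacing $X$ by its complement adds the standard inner product to $B$ on
$E(\Omega)$. That product vanishes on $W\times W$ and on $W\times E(R)$, so $u_0$
and $u'$ are unchanged, and the same product is added to $B'$. We may therefore
assume that $B'=0$. Then $B(u,v)=B(u_0,v_0)$, and $B$ has rank at most $s$ on
$E(R)$.

\textbf{The form has small rank on $E(\Omega)$.}
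Let $N$ be the radical and $\rho$ the rank of $B$ on $E(\Omega)$. Let $c$ be the
codimension of the image of $E(R)$ in $E(\Omega)/N$. Then $\rho\le s+2c$.

Also, $c$ is the codimension of the span of $R$ in $\F_2^\Omega/N$. Choose $\rho+1$
points that give a basis of this last space. By transitivity, some $G$-image of
this basis has at most $2s(\rho+1)/n$ points outside $R$. Hence
\[
cn\le2s(\rho+1)\le2s(s+2c+1).
\]
If $c\ge1$, this gives $n\le2s(s+3)$, contrary to hypothesis. So $c=0$ and
$\rho\le t$.

\textbf{Conclusion.}
The relation $x+y\in N$ is a $G$-invariant equivalence on $\Omega$. If it were
universal, every $3$-set would contain an even number of edges, and $X$ would be
bipartite. So it is equality. Thus $\Omega$ embeds in the non-trivial coset of
$E(\Omega)/N$ in $\F_2^\Omega/N$, and $G$ acts faithfully on this coset by affine
maps with linear parts in $\Sp(\rho,2)$. It follows that $n\le2^\rho$ and
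$|G|\le2^\rho\cdot2^{\rho(\rho+1)/2}$.
\end{proof}

We can now prove Theorem~\ref{sets}(1) for these groups. By Lemma~\ref{six} we may
take $k\ge12$. If $n<40$, then $(C_{12})$ holds by (F4), since
$\binom{25}{12}=5200300$ and $\binom{28}{12}=30421755$. So let $n\ge40$, and
consider the three cases of (F3).

\textbf{Groups of order at most $(n)_{L+1}$.}
If $n\ge57$, then $h_6\ge1$ by Lemma~\ref{pfaff} with $t=4$. If $n\le56$, there is
a prime $p$ with $n-11\le p\le n-4$, and Lemma~\ref{prime} applies. Either way,
$f_{12}\ge7$.

By Lemma~\ref{count}, only the case $n\ge512$, $14\le k\le2L-2$ remains. Put
$x=\log n$, so that $x\ge k/2+1$, and suppose that $f_k\le k/2$. Since $f_4\ge6$,
one of the $(k-10)/2$ numbers $h_6,h_8,\ldots,h_{k-6}$ is zero. Also
$n\ge2^{k/2+1}>2(k-8)(k-5)$. So Lemma~\ref{pfaff} gives $|G|\le2^{(k-8)(k-5)/2}$,
and
\[
(n/k)^k\le\binom nk\le\frac k2\,|G|<2^{k(k-8)/2}.
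\]
Thus $k/2+1\le x<k/2-4+\log k$. This forces $k>32$, and hence $\log k<k/6$.

On the other hand, $|G|\le n^{x+1}$ gives $(n/k)^k\le kn^{x+1}$, that is,
\[
(k-1-x)x\le(k+1)\log k.
\]
The left side exceeds $(k/3)(k/2+1)=k(k+2)/6$, and the right side is less than
$k(k+1)/6$. This is a contradiction.

\textbf{Product actions.}
Write $\Omega=Y\times Z$, where $Y=\{y_1,\ldots,y_M\}$ and
$Z=Y^{t-1}=\{z_1,\ldots,z_N\}$. Let $\nu$ be a partition of $k$ with at most $M$
parts, each at most $N$. Form $k$ points as follows. Their first coordinates are
$y_1$ repeated $\nu_1$ times, then $y_2$ repeated $\nu_2$ times, and so on, while
their $Z$-coordinates run cyclically through $z_1,\ldots,z_N$. These points are
distinct.

In each of the $t$ coordinates, the frequencies of the values taken on a $k$-set
form a partition of $k$. The multiset of these $t$ partitions is $G$-invariant. For
our set, one of them is $\nu$ and the others do not depend on $\nu$. So different
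$\nu$ give different orbits. The number of choices for $\nu$ is $c_0+\cdots+c_k$
for the type $(N^M)$, and this exceeds $k/2$ by Lemma~\ref{uniform}.

\textbf{Actions on $s$-sets.}
As $n=\binom Ms\ge40$, either $M\ge10$, or $M\in\{8,9\}$ and $s\ge3$. In each case
$n-M+1\ge(M+2)^2/4$. Since $M!\le((M+2)/2)^{M-1}$, we get
\[
f_M\ge\frac{n(n-M+1)^{M-1}}{(M!)^2}\ge n,
\]
which deals with $k\ge M$.

If $k<M$, regard a $k$-set as an $s$-uniform hypergraph with $k$ edges. Its maximum
degree can be $k$, because $k\le\binom{M-1}{s-1}$. If two degrees differ by at
least $2$, some edge can be moved from the first vertex to the second without
repeating an edge, and this lowers the sum of the squares of the degrees. So the
maximum degree can also be $\lceil ks/M\rceil\le k/2$. The remark at the start of
the section gives $f_k>k/2$.

\subsection{The $2$-homogeneous groups}

We prove Theorem~\ref{sets}(1) for the groups in (F5). It is enough to treat the
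largest group of each kind. One group needs more precise information.

\begin{lem}\label{agl}
For $G=\agl(5,2)$ we have $f_6=4$, $f_8\ge7$, $f_{14}\ge9$ and $f_{(16,16)}\ge9$.
\end{lem}

\begin{proof}
Associate with a $k$-set its space of affine dependencies. The orbits then
correspond to the equivalence classes of binary linear codes of length $k$ and
dimension at least $k-6$ whose non-zero weights are even and at least $4$.

A code of dimension at most $2$ is determined by its weights. In dimension $2$ the
possibilities are $(4,4,4)$ from length $6$, then also $(4,4,6)$ from length $7$,
and $(4,6,6)$ and $(4,4,8)$ from length $8$. In length at most $7$, the only code
of larger dimension is the simplex code of length $7$. In length $8$ we have at
least the simplex code with a zero coordinate, the code of words $(u,u)$ with
$u\in\F_2^4$ of even weight, and the extended Hamming code. Hence
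\[
f_3=1,\quad f_4=f_5=2,\quad f_6=4,\quad f_7=5,\quad f_8\ge7.
\]
Lemma~\ref{prime}, with $p=23,19,17$, gives $h_{10},h_{14},h_{16}\ge1$. So
$f_{14}\ge9$, and $f_{(16,16)}\ge1+1+2+2+3$ by \eqref{halves}.
\end{proof}

\textbf{Groups of small order.}
The groups $\agl(1,p)$ and $\agl(2,p)$, and the automorphism groups of the Suzuki,
Ree and unitary groups, have order at most $(n)_3$. The group $\pgaml(2,q)$ has
order at most $(n)_3\log n$, and $n\ge26$. All of them satisfy $(C_6)$, because
$(n-3)(n-4)(n-5)$ exceeds $2160$ for $n\ge25$, and exceeds $2160\log n$ for
$n\ge26$.

\textbf{Affine and projective spaces.}
We use induction on the dimension $e\ge2$; affine planes have just been treated. A
projective plane here has $q\ge5$. The largest number of collinear points in a
$6$-set can be $3$, $4$, $5$ or $6$, so $f_6\ge4$. If $q=p^u$, then
$|G|\le u(n)_4$, and $(C_8)$ follows from $(n-4)_4>161280u$.

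There are five spaces with $e\ge3$ whose hyperplanes have fewer than $25$ points.
Lemma~\ref{agl} covers one, and the others are as follows.
\[
\begin{array}{|l|c|r|c|c|}\hline
G&n&|G|&\text{small sets}&\text{count}\\ \hline
\agl(3,3)&27&303264&f_5\ge4&(C_8)\\
\pgl(5,2)&31&9999360&f_6\ge6&(C_{12})\\
\pgl(4,3)&40&12130560&f_4\ge4&(C_8)\\
\pgaml(4,4)&85&1974067200&f_4\ge4&(C_8)\\ \hline
\end{array}
\]
In these four spaces, four points can be independent, or coplanar with no three
collinear, or have exactly three collinear. In the last two they can also all be
collinear. For $\agl(3,3)$, Lemma~\ref{prime} gives $h_5\ge1$. For $\pgl(5,2)$,
six vectors can have rank $3$, or rank $4$, or rank $5$ with a unique dependency of
weight $3$, $4$, $5$ or $6$.

Now let $e\ge3$, and let a hyperplane have $n'\ge25$ points. Two subsets of a
hyperplane that are equivalent under $G$ are equivalent under the group of the
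hyperplane. So induction applies if $k\le n'/2$. Otherwise $k\ge14$ and
$50\le n\le(n')^{3/2}+1\le(2k)^{3/2}$. If $n\ge512$, it follows that $k\ge32$ and
$2L\le3\log(2k)\le k$. So Lemma~\ref{count} applies, by (F3), whether or not
$n\ge512$.

\textbf{The groups $\Sp(2e,2)$, $HS$ and $Co_3$.}
Each preserves a complementary pair of regular two-graphs \cite{taylor}. Recall
that a regular two-graph is a family of triples, called \emph{coherent}, such that
every $4$-set contains an even number of them and every $2$-set lies in the same
number $a$ of them. The two values of $a$ are $2^{2e-2}$ and $n-2-2^{2e-2}$ for
$\Sp(2e,2)$, $72$ and $102$ for $HS$, and $112$ and $162$ for $Co_3$. All exceed
$n/3$. If a coherent triple lies in $b$ four-element sets with all triples
coherent, then $3(a-1)=n-3+2b$, so $b>0$. Thus $4$-sets with $0$, $2$ and $4$
coherent triples all occur, and
\begin{equation}\label{twograph}
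f_4\ge3.
\end{equation}

Fix a point $z$, and join $x$ to $y$ if $\{x,y,z\}$ is coherent. In this graph on
$\Omega\setminus\{z\}$, non-adjacent vertices have $a/2$ common neighbours. So the
graph and its complement are connected, and both have triangles. By (G1)--(G3) it
contains a clique or coclique of size $4$, a $P_4$, a paw, and the complement of a
paw. Adding $z$ gives $5$-sets with, respectively, $10$ or $0$, then $5$, $6$ and
$4$ coherent triples. Hence $f_6\ge4$.

The orders of $\Sp(6,2)$, $\Sp(8,2)$, $HS$ and $Co_3$ are less than
$1.5\cdot10^6$, $5\cdot10^{10}$, $5\cdot10^7$ and $5\cdot10^{11}$. So these groups
satisfy $(C_8)$, except when $n=28$. In that degree $(C_{10})$ holds, and
$f_8\ge5$ because $f_5\ge4$ and $h_6\ge1$ (Lemma~\ref{prime}).

Finally let $G=\Sp(2e,2)$ with $e\ge5$. We may identify $\Omega$ with the zero set
of a non-degenerate quadratic form on $\F_2^{2e}$, with $G$ acting by affine maps.
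This set spans the space and contains a subspace of dimension $e-1$. So, for
$8\le k\le2e$, the affine span of a $k$-set can have dimension
$\lceil\log k\rceil$ and dimension $k-1$. Hence $f_k\ge k-\lceil\log k\rceil>k/2$.
For $k=2e+2$ we have $n/k\ge2^e$, so $(C_k)$ follows from $|G|<2^{e(2e+1)}$. This
completes the proof of Theorem~\ref{sets}(1).

\subsection{Sets of size four}

To prove Theorem~\ref{sets}(2), suppose that $f_4\le2$. By Lemma~\ref{six}, $G$
occurs in (F5), and \eqref{twograph} excludes $\Sp(2e,2)$, $HS$ and $Co_3$. Since
$2|G|\ge\binom n4$, the subgroups of $\agl(1,p)$ and the groups of Suzuki type are
excluded too.

The Ree and unitary groups preserve unitals. In these, and in affine or projective
spaces of dimension at least $2$ with at least four points on a line, the largest
number of collinear points in a $4$-set can be $2$, $3$ or $4$. If lines have three
points, then the dimension is at least $3$, and the three kinds of $4$-set listed
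after the table above occur. Two cases remain.

Let $G\le\agl(e,2)$. Then $h_4(G)\ge h_4(\agl(e,2))=1$, so $G$ is $3$-homogeneous.
As $2\cdot4960<\binom{32}4$, (F5) gives $G=\agl(e,2)$.

Let $\psl(2,q)\le G\le\pgaml(2,q)$, with $q=p^u\ge25$. The orbits of $\pgaml(2,q)$
on $4$-sets divide the $q-2$ cross ratios into classes of size at most $6u$. So
$q-2\le12u$, and $q\in\{25,27,32,64\}$. For $q=25,27,64$ there is a class of size
$3,1,2$, lying in $\F_5,\F_3,\F_4$ respectively, and more than $6u$ values remain.
Hence $q=32$. Since $\psl(2,32)$ has five orbits on $4$-sets, $G=\pgaml(2,32)$.

\subsection{Sets of about half the points}

To prove Theorem~\ref{sets}(3), put $k=\lfloor n/2\rfloor-1$ and let
$G\ne\agl(5,2)$. We check that $\binom nk>n|G|/2$.

For $n<40$ this follows from (F4), as $\binom{25}{11}=4457400$,
$\binom{28}{13}=37442160$ and $\binom{31}{14}=265182525$.

For $40\le n<64$, the groups in the last two cases of (F3) lie in $\mathcal S_8$,
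$\mathcal S_{10}$, $\mathcal S_{11}$ or $\mathcal S_7\wr\mathcal S_2$. So always
$|G|\le(n)_6$, and $\binom nk/(n)_6\ge\binom{40}{19}/(40)_6>47$.

For $n\ge64$, (F3) gives $|G|<n^{\sqrt n}$, while $\binom nk\ge2^n/(2n)$ and
$2^n>n^{\sqrt n+2}$. Theorem~\ref{sets} is proved.

\section{Groups with few orbits on partitions}\label{few}

This section proves Theorems \ref{orbit} and \ref{main}.

\subsection{Groups preserving a partition}

A single lemma handles both intransitive and imprimitive groups.

\begin{lem}\label{double}
If $G$ preserves a partition of type $\mu$, then
$f_\lambda(G)>\frac12\min\{d(\lambda),d(\mu)\}$.
\end{lem}

\begin{proof}
Let $D$ be the minimum; we may assume that $D\ge2$. By \eqref{char},
\[
f_\lambda(G)\ge f_\lambda(H_\mu)\ge\sum_kc_k(\lambda)c_k(\mu).
\]
We estimate this sum, which is symmetric in $\lambda$ and $\mu$, by Lemmas
\ref{uniform} and \ref{nonuniform}. If neither type is uniform, the $D$ terms with
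$k<D$ are positive. So let $\mu$ be uniform.

If $n$ is odd, then $n\ge9$. The terms with $k=0$ or
$2\le k\le\min\{D,(n-3)/2\}$ are positive, and there are more than $D/2$ of them.

If $n$ is even, the sum is at least $\sum c_k(\lambda)$, taken over even $k\le D$.
All of these $\lfloor D/2\rfloor+1$ terms are positive, unless $\lambda$ is
non-uniform, $D=n/2$ is even and $c_D(\lambda)=0$. In that case
$c_3(\lambda)\ge2$, so $f_D(H_\lambda)\ge D+1$, and \eqref{halves} shows that the
sum is at least $(D+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
The hypothesis implies $d\ge2$, so $n\ge4$. By Lemma~\ref{double}, $G$ preserves no
partition of depth at least $d$.

Suppose that all orbits have length at most $n/2$. Take the partition into orbits,
and merge fixed points in pairs until at most one singleton is left. The result is
invariant and has depth $\lfloor n/2\rfloor$, which is impossible.

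So there is an orbit $\Delta$ with $|\Delta|>n/2$. Let $\Gamma$ be its complement.
The partition into $\Delta$ and $\Gamma$ has depth $|\Gamma|$, so $|\Gamma|<d$.
Finally, a non-trivial system of blocks in $\Delta$, together with $\Gamma$ if this
is non-empty, would be an invariant partition of depth $\lfloor n/2\rfloor$.
\end{proof}

\subsection{Groups containing a large alternating group}

\begin{lem}\label{trace}
Suppose that $G$ has an orbit $\Delta$ with complement $\Gamma$, that
$|\Delta|\ge|\Gamma|+2$, and that $G\ge\Alt(\Delta)$. Then $f_\lambda(G)$ is the
number of orbits of $G$ on the $\lambda$-traces on $\Gamma$.
\end{lem}

\begin{proof}
Given a partition $P$ of type $\lambda$, intersect its parts with $\Gamma$, and
label each non-empty intersection by the size of the part. This is a
$G$-equivariant map onto the $\lambda$-traces, and its fibres are the orbits of
$\Sym(\Delta)$. If no part of $P$ has two points of $\Delta$, then at least two
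points of $\Delta$ are singletons. So $P$ is always fixed by a transposition in
$\Sym(\Delta)$, and the fibres are also the orbits of $\Alt(\Delta)$.
\end{proof}

This shows that the groups in Theorem~\ref{main}(1) have the stated number of
orbits.

For the converse, let $n\ge26$ and $f_\lambda(G)\le d/2$. Take the orbit $\Delta$
of Theorem~\ref{orbit}, with complement $\Gamma$. Put $m=|\Delta|\ge14$ and
$j=|\Gamma|<d$, and let $K$ be the primitive group induced on $\Delta$.

Suppose that $K\ge\Alt(\Delta)$. Since $j!<m!/2$, the kernel of the action on
$\Gamma$ induces a non-trivial normal subgroup of $K$. So $G\ge\Alt(\Delta)$, and
we are in case (1).

From now on, then, $K$ is proper. As $G$ is contained in
$\widehat G=K\times\Sym(\Gamma)$, for $k\le n/2$ we have
\begin{equation}\label{window}
f_k(G)\ge f_k(\widehat G)=\sum_{i=k-j}^kf_i(K).
\end{equation}

\subsection{Depth at most five}

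Here a partition of type $\lambda$ amounts to a $d$-set together with a partition
of it of some fixed type $\nu$, and $\lambda$ is elementary exactly when $\nu$ is
$(d)$ or $(1^d)$. So, for any group $G$,
\[
f_\lambda(G)=\sum_Yf_\nu(G^Y),
\]
where $Y$ runs over representatives of the orbits on $d$-sets, and $G^Y$ is the
group induced on $Y$ by its stabiliser. For $d\le3$, this shows that
$f_\lambda(G)=1$ is equivalent to case (2) of the theorem.

Let $d$ be $4$ or $5$. Then $f_4(G)\le2$, so \eqref{window} gives either $j=0$ and
$f_4(K)\le2$, or $j=1$ and $f_4(K)=1$. As $m\ge25$, Theorem~\ref{sets}(2) leaves
only the groups in cases (3)--(5). We determine the possible types for each.

The group $\agl(e,2)$ has two orbits on $4$-sets, and induces $\mathcal S_4$ on
both kinds. So $f_\lambda=2$ whenever $d=4$. It has two orbits on $5$-sets, and
induces $\mathcal S_5$ on one kind and $\mathcal S_4$ with a fixed point on the
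other. The latter group is $\nu$-homogeneous only for uniform $\nu$. This gives
case (3).

For $\pgaml(2,32)$, of order $163680$, we have $f_5\ge3$, since
$\binom{33}5=237336$ is neither a divisor of the order nor a sum of two divisors.
So $d=4$, with or without a fixed point. The group is $4$-homogeneous and induces
the regular Klein group on a $4$-set. The Klein group has one orbit for $\nu=(4)$,
$(3,1)$ and $(1^4)$, and three for $\nu=(2,2)$ and $(2,1,1)$. This gives case (4).

Adding a fixed point creates a second orbit on $4$-sets, for which the induced
group is intransitive. This excludes $\nu=(3,1)$ as well, and gives case (5).

\subsection{Depth at least six}

It remains to show that $f_\lambda(\widehat G)>d/2$ when $d\ge6$ and $K$ is proper.
Besides (F2), we use the following bounds for $K$, which come from
Lemma~\ref{prime} with the primes $19$, $17$ and $13$:
\begin{equation}\label{small}
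\begin{array}{llll}
m=21:&f_9\ge3;&m=23:&f_7\ge3,\ f_{11}\ge4;\\
m=22:&f_6\ge3;&m=24:&h_6,h_8,h_{12}\ge1.
\end{array}
\end{equation}

\textbf{The case $d<\lfloor n/2\rfloor$.}
Put $k=2\lfloor d/2\rfloor$. The type is non-uniform, so by Corollary~\ref{compare}
it is enough to prove that the sum in \eqref{window} exceeds $k/2$. This is clear
if $j\ge k/2$, so let $j<k/2$.

If $m\ge25$, put $l=\min\{k,\lfloor m/2\rfloor\}$. Then $l\ge6$ and $l\ge k-j$. By
Theorem~\ref{sets}(1), the sum is at least $f_l(K)+j>l/2+j\ge k/2$.

If $m\le24$, then $j\ge2$, and $2k\le n<24+k/2$ gives $k\le14$. Also
$m>\max\{2k,26\}-k/2$, so $m\ge k+6$. By (F2), the terms with $i\ge6$ are at least
$2$. So the sum is at least $4$ if $k=6$, at least $6$ if $k=8$ or $10$, and at
least $8$ if $k\ge12$ and $j\ge3$. In the remaining case $j=2$, $m=24$ and $k=12$,
and the sum is at least $10$ by \eqref{small}.

\textbf{The case $d=\lfloor n/2\rfloor$.}
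Put
\[
\sigma=f_{d-1}(\widehat G)=\sum_{i=d-1-j}^{d-1}f_i(K).
\]
Since $\widehat G$ has at most two orbits, Corollary~\ref{compare} gives
$f_\lambda(\widehat G)\ge\sigma/2$ in all cases. So we are done if $\sigma>d$.

Suppose that $m\ge25$ and $K\ne\agl(5,2)$. The sum has $j+1$ positive terms, and
one of them has index $\lfloor m/2\rfloor-1$. By Theorem~\ref{sets}(3),
$\sigma>m/2+j\ge d$.

For the other groups $K$, note that adding $2$ to $j$ increases $d$ by $1$ and
$\sigma$ by at least $1$. So, once $\sigma>d$ holds for two consecutive values of
$j$, it holds for all larger values.

Let $K=\agl(5,2)$, and use Lemma~\ref{agl}. For $j=1$ and $j=2$ we have
$\sigma\ge18>d$. For $j=0$, Corollary~\ref{compare} gives
$f_\lambda\ge\min\{f_{15},f_{(16,16)}\}\ge9>d/2$.

Let $m\le23$. It suffices to treat $n=26$ and $n=27$, where $d=13$ and
$\sigma\ge\sum_{i=m-14}^{12}f_i(K)$. If $m\le20$, then (F2) gives
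\[
\sigma\ge(27-m)+\min\{7,m-11\}\ge14.
\]
For $m=21,22,23$, (F2) and \eqref{small} give $\sigma\ge16,15,14$ respectively.

Let $m=24$, so that $j\ge2$. By \eqref{small}, $f_i(K)\ge3$ for $8\le i\le16$, and
$f_{12}(K)\ge4$. For $j=4$ and $j=5$ we get $\sigma\ge16>d$. For $j=2$ and $j=3$ we
have $d=13$ and $\sigma\ge10$. Corollary~\ref{compare} then gives
$f_\lambda(\widehat G)\ge9$, unless $j=2$ and $\lambda$ is uniform. In that last
case, separate the partitions into two halves according to whether the two points
of $\Gamma$ lie together. By \eqref{halves} and \eqref{small},
\[
f_\lambda(\widehat G)\ge f_{(13,13)}(\widehat G)
=f_{11}(K)+f_{(12,12)}(K)\ge3+4>d/2.
\]

This completes the proof of Theorem~\ref{main}.

\section{Generators of an $\sym$-normal semigroup}\label{gens}

The aim here is to prove Theorem~\ref{rank}. We use the following results of Symons
\cite{symons} and Levi and McFadden \cite{lm}, which are also recalled in
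\cite{aac}. If $a$ is singular of kernel type $\lambda$, then $S_\lambda$ is
generated by the conjugates of $a$; it is generated by its idempotents; and it
consists of all maps that are constant on the parts of some partition of type
$\lambda$. In particular, $S$ is the union of the semigroups $S_\lambda$ over its
finest types, and it is closed under multiplication by permutations.

Let $\mathcal P$ be the set of $G$-orbits on partitions with type in $\Lambda_1$,
and $\mathcal I$ the set of $G$-orbits on $r$-sets. Put
$u=\max\{|\mathcal P|,|\mathcal I|\}$ and
$v=\sum_{\lambda\in\Lambda_2}f_\lambda(G)$. Note that every element of $S$ of rank
$r$ has kernel type in $\Lambda_1$.

\begin{lem}
If $A$ is a set of singular maps with $\langle A,G\rangle\setminus G=S$, then
$|A|\ge u+v$.
\end{lem}

\begin{proof}
Write $b\in S$ as $g_0a_1g_1\cdots a_tg_t$, with $a_i\in A$ and $g_i\in G$. The
kernel of $g_0a_1$ refines that of $b$, so the two are equal if $b$ has finest
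type. Thus the kernels of members of $A$ represent every orbit on partitions of
finest type. If $b$ has rank $r$, then so has $a_t$, and $\Omega b=\Omega a_tg_t$.
Thus the images of the members of rank $r$ represent every orbit in $\mathcal I$.
So $A$ has at least $u$ members of rank $r$, and at least $v$ of smaller rank.
\end{proof}

For the reverse inequality we use the method of Eswaran and Tarjan \cite{et} for
making a digraph strongly connected.

\begin{lem}
There is a set $A$ of $u+v$ singular maps with $\langle A,G\rangle\setminus G=S$.
\end{lem}

\begin{proof}
On the vertex set $\mathcal I\cup\mathcal P$, draw an arc $I\to P$ if some set in
$I$ is a transversal of some partition in $P$. No vertex is isolated. Choose a
maximal family of disjoint arcs $I_i\to P_i$, for $1\le i\le t$, and add the new
arcs $P_i\to I_{i+1}$ (indices modulo $t$), so forming a cycle. Pair off as many of
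the other vertices as possible by new arcs $P\to I$. For each vertex still left,
add $P\to I_1$ or $P_1\to I$, as appropriate. There are $u$ new arcs in all.

By maximality, each $I$ outside the cycle has an old arc into the cycle, and each
$P$ outside it has an old arc from the cycle. So the digraph is now strongly
connected.

For each new arc $P\to I$, put into $A$ a map with kernel in $P$ and image in $I$.
For each orbit on partitions with type in $\Lambda_2$, put into $A$ a map with
kernel in that orbit. Let $T=\langle A,G\rangle\setminus G\subseteq S$.

If the image of $a$ is a transversal of the kernel of $b$, then $ab$ has the kernel
of $a$ and the image of $b$. So, by following a path and inserting suitable elements
of $G$, we find in $T$ a map with any prescribed kernel of type in $\Lambda_1$ and
any prescribed image of size $r$. When the image is a transversal of the kernel,
some power of this map is the idempotent with that kernel and image. Hence $T$
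contains all idempotents of $S$ of rank $r$. Every element of $S$ of rank $r$ is a
product of idempotents of $S$, and these must have rank $r$. Therefore
$S_\mu\subseteq T$ for all $\mu\in\Lambda_1$.

Now let $b$ have kernel type $\lambda\in\Lambda_2$. Some $a\in T$ has the same
kernel. Take $\mu\in\Lambda_1$, and a partition of type $\mu$ in which the points
of $\Omega a$ lie in different parts. There is a map $c$, constant on these parts,
with $(xa)c=xb$ for all $x$. Then $c\in S_\mu$, so $b=ac\in T$. Hence
$S_\lambda\subseteq T$, and $T=S$.
\end{proof}

The two lemmas together prove Theorem~\ref{rank}.

\section{Consequences of the classification}\label{cons}

\begin{proof}[Proof of Theorem~\ref{semi}]
By Theorem~\ref{rank}, we have to decide when the groups of Theorem~\ref{main}
satisfy $f_s(G)\le d/2$, where $s=\min\{r,n-r\}$.

In case (1), the orbits on $s$-sets correspond, by intersection with $\Gamma$, to
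the orbits on subsets of $\Gamma$ of size at most $s$.

In case (3), we have $s\le5$, and so $f_s\le2$, unless $\lambda=(n-5,1^5)$. For
that type $s=6$, and $f_6\ge4$.

In cases (4) and (5), we have $s\le3$, and so $f_s\le2$, unless
$\lambda=(n-4,1^4)$. For that type $s=5$, and $f_5\ge3$.
\end{proof}

For any given number of orbits, case (1) of Theorem~\ref{main} can be made
explicit. We illustrate this with the first case beyond \cite{aac,dm}.

\begin{cor}\label{two}
Let $n\ge26$, and let $\lambda$ have depth at least $4$. Then $f_\lambda(G)\le2$ if
and only if either $(G,\lambda)$ is as in cases \textup{(3)--(5)} of
Theorem~\ref{main}, or $G$ contains $\Alt(\Delta)$ for an orbit $\Delta$ whose
complement $\Gamma$ satisfies one of the following:
\begin{enumerate}
\item $\Gamma$ is empty;
\item $|\Gamma|=1$, and $\lambda$ has at most two different part sizes;
\item $|\Gamma|=2$, and $\lambda$ is uniform;
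\item $|\Gamma|=3$, $G$ is transitive on $\Gamma$, and $\lambda$ is $(n/2,n/2)$ or
$(2^{n/2})$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{main} we need only count orbits on $\lambda$-traces.
Lemma~\ref{double} gives $|\Gamma|\le3$. On a single point, the traces correspond
to the part sizes. If $|\Gamma|\ge2$, then $f_2(G)\ge3$, so $\lambda$ must be
uniform by Corollary~\ref{compare}; say it has $b$ parts of size $a$. On two points
there are then two traces. On three points, the traces have three shapes if
$a,b\ge3$. Otherwise they have two shapes: one is represented by a single trace,
and the other by three traces, which are permuted like the points of $\Gamma$.
\end{proof}

\section{Problems}\label{prob}

The first problem is finite, and Theorem~\ref{orbit} reduces it to groups with a
large primitive constituent.

\begin{problem}
List the pairs $(G,\lambda)$ with $n\le25$ and $f_\lambda(G)\le d(\lambda)/2$.
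\end{problem}

Imprimitive groups appear as soon as one more orbit is allowed.

\begin{problem}
Classify the pairs $(G,\lambda)$ with $d(\lambda)\ge6$ and
$f_\lambda(G)=\lfloor d(\lambda)/2\rfloor+1$.
\end{problem}

We used bounds on the orders of primitive groups even for groups that are not
$2$-homogeneous. A positive answer to the next question would make this
unnecessary in Theorem~\ref{sets}(1).

\begin{problem}
Must a regular graph on at least $2k$ vertices, neither null nor complete, have
more than $k/2$ non-isomorphic induced subgraphs on $k$ vertices?
\end{problem}

Finally, the generators constructed in Section~\ref{gens} need not be idempotents.

\begin{problem}
For $S$ and $G$ as in Theorem~\ref{rank}, find the least size of a set $A$ of
idempotents with $\langle A,G\rangle\setminus G=S$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{aac}
J.~Andr\'e, J.~Ara\'ujo and P.~J.~Cameron, The classification of partition
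homogeneous groups with applications to semigroup theory, \emph{J. Algebra}
\textbf{452} (2016), 288--310. Numbering as in arXiv:1304.7391.

\bibitem{abc}
J.~Ara\'ujo, W.~Bentz and P.~J.~Cameron, Orbits of primitive $k$-homogenous groups
on $(n-k)$-partitions with applications to semigroups, \emph{Trans. Amer. Math.
Soc.} \textbf{371} (2019), 105--136. Earlier version: arXiv:1512.05608.

\bibitem{ab}
M.~Axenovich and J.~Balogh, Graphs having small number of sizes on induced
$k$-subgraphs, \emph{SIAM J. Discrete Math.} \textbf{21} (2007), 264--272.

\bibitem{bp}
L.~Babai and L.~Pyber, Permutation groups without exponentially many orbits on the
power set, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 160--168.

\bibitem{betz}
A.~Betz, M.~Chao-Haft, T.~Gong, T.~M.~Keller, A.~Ter-Saakov and Y.~Yang, Finite
permutation groups with few orbits under the action on the power set,
arXiv:1908.00613.

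\bibitem{bhpt}
Z.~Bl\'azsik, M.~Hujter, A.~Pluh\'ar and Zs.~Tuza, Graphs with no induced $C_4$ and
$2K_2$, \emph{Discrete Math.} \textbf{115} (1993), 51--55.

\bibitem{bh}
D.~Bundy and S.~Hart, The case of equality in the Livingstone--Wagner theorem,
\emph{J. Algebraic Combin.} \textbf{29} (2009), 215--227.

\bibitem{cam}
P.~J.~Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.

\bibitem{dixon}
J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, New York, 1996.

\bibitem{dm}
E.~Dobson and A.~Malni\v c, Groups that are transitive on all partitions of a given
shape, \emph{J. Algebraic Combin.} \textbf{42} (2015), 605--617.

\bibitem{et}
K.~P.~Eswaran and R.~E.~Tarjan, Augmentation problems, \emph{SIAM J. Comput.}
\textbf{5} (1976), 653--665.

\bibitem{howie}
J.~M.~Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{hm}
J.~M.~Howie and R.~B.~McFadden, Idempotent rank in finite full transformation
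semigroups, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{114} (1990), 161--167.

\bibitem{kantor}
W.~M.~Kantor, $k$-homogeneous groups, \emph{Math. Z.} \textbf{124} (1972), 261--265.

\bibitem{lm}
I.~Levi and R.~B.~McFadden, $S_n$-normal semigroups, \emph{Proc. Edinburgh Math.
Soc.} \textbf{37} (1994), 471--476.

\bibitem{ls}
I.~Levi and S.~Seif, Combinatorial techniques for determining rank and idempotent
rank of certain finite semigroups, \emph{Proc. Edinburgh Math. Soc.} \textbf{45}
(2002), 617--630.

\bibitem{lw}
D.~Livingstone and A.~Wagner, Transitivity of finite permutation groups on
unordered sets, \emph{Math. Z.} \textbf{90} (1965), 393--403.

\bibitem{maroti}
A.~Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} \textbf{258}
(2002), 631--640.

\bibitem{ms}
W.~J.~Martin and B.~E.~Sagan, A new notion of transitivity for groups and sets of
permutations, \emph{J. London Math. Soc.} \textbf{73} (2006), 1--13.

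\bibitem{msi}
V.~B.~Mnukhin and J.~Siemons, On Stanley's inequalities for character
multiplicities, arXiv:1110.5041.

\bibitem{olariu}
S.~Olariu, Paw-free graphs, \emph{Inform. Process. Lett.} \textbf{28} (1988), 53--54.

\bibitem{pp}
I.~Pak and G.~Panova, Strict unimodality of $q$-binomial coefficients,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{351} (2013), 415--418.

\bibitem{seinsche}
D.~Seinsche, On a property of the class of $n$-colorable graphs, \emph{J. Combin.
Theory Ser. B} \textbf{16} (1974), 191--193.

\bibitem{symons}
J.~S.~V.~Symons, Normal transformation semigroups, \emph{J. Austral. Math. Soc.
Ser. A} \textbf{22} (1976), 385--390.

\bibitem{taylor}
D.~E.~Taylor, Regular $2$-graphs, \emph{Proc. London Math. Soc.} \textbf{35}
(1977), 257--274.

\bibitem{wie}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{wilson}
R.~M.~Wilson, A diagonal form for the incidence matrices of $t$-subsets vs.\
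$k$-subsets, \emph{European J. Combin.} \textbf{11} (1990), 609--615.

\bibitem{yang}
Y.~Yang, Permutation groups and orbits on power sets, arXiv:1410.0420.

\end{thebibliography}

\end{document}
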